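\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

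\title{The exact endpoint of the noncommutative Rota theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every $\mathrm{II}_1$ factor we construct one factorizable Markov map $T$ such that every integrable operator outside $L\log^2L$ has a unitary conjugate $y$ for which $T^n(T^*)^ny$ does not converge bilaterally almost uniformly. Conversely, we prove bilateral almost uniform convergence on $L\log^2L$ for every trace-preserving Markov map, factorizable or not, and even for products of maps that are only positive. Thus $L\log^2L$ is exactly the class for which Rota's theorem holds. For this mode of convergence, this settles the tracial case of a problem of Anantharaman-Delaroche.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our starting point is Rota's alternating theorem \cite{Rota}; see also \cite{Bufetov}.

\begin{theorem}[Rota]
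If $T$ is a measure-preserving Markov operator on a probability space and $f\in L\log L$, then $T^n(T^*)^nf$ converges almost everywhere.
\end{theorem}

Burkholder \cite{Bur62} showed, for products of conditional expectations, that $L\log L$ cannot be replaced by $L_1$. On von Neumann algebras, Anantharaman-Delaroche \cite{AD} proved the theorem in $L_p$, $p>1$, for factorizable Markov maps. She posed the problem of proving it with as few hypotheses on the map as possible \cite[Section~6]{AD}. Hu \cite{Hu} obtained bilateral almost uniform (b.a.u.) convergence in $L\log^2L$, again for factorizable maps. Recently Ghorui, Mondal and Ray \cite{GMR} constructed, for each $1\le\alpha<2$, an algebra, a factorizable map and an element of $L(\log L)^\alpha$ for which b.a.u.\ convergence fails.

These results leave two gaps. They do not decide the classes between $L\log^2L$ and $\bigcap_{\alpha<2}L(\log L)^\alpha$. They also do not cover non-factorizable Markov maps, which exist by the work of Haagerup and Musat \cite{HM}. We close both gaps. The first theorem shows that a single map detects every distribution outside $L\log^2L$.

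\begin{theorem}\label{thm:div}
Let $\calM$ be a $\mathrm{II}_1$ factor, for instance the hyperfinite one. There is a factorizable Markov map $T$ on $\calM$ with the following property. For every $x\in L_1(\calM)\setminus L\log^2L(\calM)$ there is a unitary $u\in\calM$ such that
\begin{equation}\label{eq:div}
\sup_{n\ge n_0}\norm{e\,T^n(T^*)^n(uxu^*)\,e}_\infty=\infty
\end{equation}
for all nonzero projections $e\in\calM$ and all $n_0\ge1$. Consequently $T^n(T^*)^n(uxu^*)$ does not converge b.a.u.
\end{theorem}

The second theorem needs neither factorizability nor complete positivity. Put $\Phi_\alpha(t)=t[\log(\ee+t)]^\alpha$.

\begin{theorem}\label{thm:conv}
Let $(\calM,\tau)$ be a finite von Neumann algebra, and let $T_1,T_2,\ldots$ be normal, positive, unital, trace-preserving maps on $\calM$. Put
\[
A_n=T_1\cdots T_nT_n^*\cdots T_1^*.
\]
The following hold with an absolute constant $C$.
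\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $x\in L_p(\calM)_+$, there is $a\ge0$ with $A_nx\le a$ for all $n$ and $\norm a_p\le C\bigl(\frac p{p-1}\bigr)^2\norm x_p$.
\item[(ii)] If $x\in L\log^2L(\calM)_+$, there is $a\ge0$ with $A_nx\le a$ for all $n$ and $\tau(a)\le C\bigl(1+\tau(\Phi_2(x))\bigr)$.
\item[(iii)] For every $x\in L\log^2L(\calM)$, the sequence $(A_nx)$ converges b.a.u.\ and in $L_1(\calM)$.
\end{enumerate}
\end{theorem}

The order $(p-1)^{-2}$ in (i) is optimal already for martingales \cite{JX05}. Together, the two theorems identify the endpoint.

\begin{corollary}\label{cor:main}
Let $\calM$ and $T$ be as in Theorem~\ref{thm:div}.
\begin{enumerate}
\item[(i)] An operator $x\in L_1(\calM)$ belongs to $L\log^2L(\calM)$ if and only if $T^n(T^*)^n(uxu^*)$ converges b.a.u.\ for every unitary $u\in\calM$.
\item[(ii)] Let $\Phi:[0,\infty)\to[0,\infty)$ be a Borel function with $\Phi(0)=0$ and $\liminf_{t\to\infty}\Phi(t)/\Phi_2(t)=0$. Then there is $x\in L_1(\calM)_+$ with $\tau(\Phi(x))\le\frac12$ for which \eqref{eq:div} holds with $u=1$.
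\end{enumerate}
\end{corollary}

Taking $\Phi=\Phi_\alpha$ in (ii) recovers the main theorem of \cite{GMR}. Taking $\Phi(t)=\Phi_2(t)/\log\log(\ee^\ee+t)$ gives one map and one operator that work for all $\alpha<2$ at once.

The proofs rest on four ideas.
\begin{itemize}
\item \emph{A matrix martingale that sees all scales.} As in \cite{GMR}, we compress a matrix to its upper left corners and read the result in a basis built from a discrete Hilbert transform. Hilbert matrices enter martingale theory in this way in \cite{JX05}; see also \cite{HR}. Instead of one rank-one matrix we use the whole family of dyadic averaging projections. The projection of trace $2^{-k}$ contributes $k^22^{-k}$, and the contributions of different $k$ occur at the same time and place, so they add up.
\item \emph{A tensor shift.} One shift on an infinite tensor product realizes all these martingales as Rota iterates, without changing the distribution of the initial operator.
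\item \emph{Rearrangement.} Every positive integrable operator outside $L\log^2L$ has a unitary conjugate that dominates a combination $\sum a_kp_k$ of such projections with $\sum a_kk^22^{-k}=\infty$.
\item \emph{Majorants without a dilation.} For Theorem~\ref{thm:conv} we build a majorant by backward induction, as for the Snell envelope \cite{Snell}. Two operators need not have a maximum. At each step we minimize instead a tracial version of Burkholder's function for Doob's inequality \cite{Bur91}, and we turn the first-order condition into an operator inequality.
\end{itemize}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:obstruction} gives a criterion for divergence. The matrix estimate is proved in Section~\ref{sec:matrix}, the map $T$ is defined in Section~\ref{sec:shift}, and Theorem~\ref{thm:div} is proved in Section~\ref{sec:gluing}. Sections~\ref{sec:majorants} and~\ref{sec:convergence} prove Theorem~\ref{thm:conv} and the corollary. Section~\ref{sec:remarks} relates the results to recent work.

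\section{Preliminaries}\label{sec:prelim}

All von Neumann algebras are finite and carry a faithful normal tracial state $\tau$. On $M_N$ this is the normalized trace $\tr_N$. Infinite tensor products are taken with respect to the traces. Embeddings are normal, unital and trace preserving, and $E_\calB$ is the trace-preserving conditional expectation onto a subalgebra $\calB$. We write $L(\log L)^\alpha(\calM)$ for the Orlicz space of measurable operators $x$ with $\tau(\Phi_\alpha(|x|))<\infty$, and $L\log^2L$ when $\alpha=2$. This space is closed under adjoints, is spanned by its positive elements, and contains $L_p$ for every $p>1$.

\begin{definition}
A \emph{positive Markov map} is a normal, positive, unital, trace-preserving map $T:\calM\to\calM$. It is a \emph{Markov map} if it is also completely positive. It is \emph{factorizable} if $T=j_0^*j_1$ for two embeddings $j_0,j_1$ of $\calM$ into a finite von Neumann algebra.
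\end{definition}

Adjoints are taken for the pairing $\tau(ab)$. The adjoint of a positive Markov map is again one, and both extend to positive contractions on every $L_p(\calM)$. Choi's inequality \cite{Choi} states that $f(Ta)\le T(f(a))$ when $T$ is positive and unital, $a$ is self-adjoint, and $f$ is operator convex on an interval containing the spectrum of $a$. Hence, for a positive Markov map $T$, $a\in\calM_+$ and $0<\theta\le1$,
\begin{equation}\label{eq:jensen}
T(a^\theta)\le(Ta)^\theta,\qquad \tau\bigl((Ta)^{1+\theta}\bigr)\le\tau(a^{1+\theta}).
\end{equation}
We also use that $t^\theta$ is operator monotone and operator concave.

The following fact is standard; compare \cite[Section~6]{AD}.

\begin{proposition}\label{prop:fact}
If $\alpha,\beta:\calB\to\calM$ are embeddings, then $\alpha\beta^*$ is factorizable. The average of two factorizable maps is factorizable.
\end{proposition}

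\begin{proof}
Form the tracial amalgamated free product $\calM*_\calB\calM$, with canonical embeddings $j_0,j_1$ satisfying $j_0\alpha=j_1\beta$. Freeness over $\calB$ gives $\tau(j_0(a)j_1(b))=\tau(\alpha^*(a)\beta^*(b))$, that is, $j_0^*j_1=\alpha\beta^*$. For an average, take the direct sum of the two factorizations with weights $\frac12,\frac12$.
\end{proof}

\begin{definition}
Measurable operators $y_n$ converge \emph{b.a.u.}\ to a measurable operator $y$ if there are projections $e$, with $\tau(1-e)$ as small as we please, such that $\norm{e(y_n-y)e}_\infty\to0$.
\end{definition}

Linear combinations of b.a.u.\ convergent sequences converge b.a.u. Finally, for $1<p<\infty$, bounded sequences in $L_p(\calM)$ have weak cluster points, the positive cone is weakly closed, and the norm is weakly lower semicontinuous. So it will always suffice to majorize finitely many terms of a sequence, with a uniform bound on the $L_p$-norm of the majorant.

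\section{An obstruction to b.a.u.\ convergence}\label{sec:obstruction}

The next lemma is a variant of \cite[Lemma~3.1]{GMR} that allows an integrable error.

\begin{lemma}\label{lem:obstruction}
Let $\calG\subseteq\calM$ be a unital abelian von Neumann subalgebra. Let $w_n\in L_1(\calG)_+$ satisfy $\limsup_nw_n=\infty$ almost everywhere, and let $y\in L_1(\calM)_+$. If $Y_n\in L_1(\calM)$ are self-adjoint and $Y_n\ge w_n-y$ for all large $n$, then
\begin{equation}\label{eq:unbounded}
\sup_{n\ge n_0}\norm{eY_ne}_\infty=\infty\quad\text{for all projections $e\ne0$ and all $n_0$}.
\end{equation}
No sequence of measurable operators satisfying \eqref{eq:unbounded} converges b.a.u.
\end{lemma}

\begin{proof}
Given a measurable operator $Y$, every nonzero projection $e$ has a nonzero subprojection on which the compression of $Y$ is bounded. Indeed, take $e\wedge\one_{[0,\lambda]}(|Y|)$ with $\lambda$ large. Applied to a b.a.u.\ limit $Y$, this proves the last assertion.

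Suppose that \eqref{eq:unbounded} fails for some $e$ and $n_0$. After shrinking $e$ and increasing $n_0$, we have $ew_ne\le K$ for all $n\ge n_0$, with $K<\infty$. Fix $\lambda>0$ and put $g_n=\one_{(\lambda,\infty)}(w_n)$. Since $\lambda g_n\le w_n$,
\[
\norm{g_neg_n}_\infty=\norm{eg_ne}_\infty\le K/\lambda\qquad(n\ge n_0).
\]
Applying $E_\calG$ gives $g_nE_\calG(e)\le K/\lambda$. The projections $g_n$, $n\ge n_0$, have supremum $1$, so $E_\calG(e)\le K/\lambda$. Letting $\lambda\to\infty$ yields $\tau(e)=0$, a contradiction.
\end{proof}

\section{A matrix martingale and a multiscale diagonal estimate}\label{sec:matrix}

Fix $s\ge1$ and put $N=2^s$. Define $v_1,\ldots,v_N\in\C^N$ by
\[
v_j(l)=\frac1{N\sin\bigl(\pi(j-l+\frac12)/N\bigr)},\qquad 1\le j,l\le N.
\]

\begin{lemma}
The vectors $v_1,\ldots,v_N$ form an orthonormal basis.
\end{lemma}

\begin{proof}
For $t\in\Z+\frac12$, summing a geometric series gives
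\[
\frac1N\sum_{m=0}^{N-1}\ee^{\pi i(2m+1)t/N}=\frac{i}{N\sin(\pi t/N)}.
\]
Hence the matrix $(iv_j(l))_{j,l}$ equals $UV^*$, where
\[
U_{jm}=N^{-1/2}\ee^{\pi i(2m+1)(j+1/2)/N},\qquad V_{lm}=N^{-1/2}\ee^{\pi i(2m+1)l/N}.
\]
Both $U$ and $V$ are unitary.
\end{proof}

Let $\calD_s\subseteq M_N$ be the abelian algebra spanned by the projections $v_jv_j^*$. Its conditional expectation is
\[
Q_s(z)=\sum_{j=1}^N\langle zv_j,v_j\rangle\,v_jv_j^*.
\]
For $1\le j\le N$, let $E_{s,j}$ be the conditional expectation onto $M_j\oplus\C^{N-j}$. It keeps the upper left $j\times j$ corner and the diagonal, and deletes all other entries. The ranges increase with $j$, and $E_{s,N}=\id$.

For $1\le k\le s$, divide $\{1,\ldots,N\}$ into consecutive intervals $I$ of length $2^k$, and put
\[
p_{s,k}=2^{-k}\sum_I\one_I\one_I^*.
\]
This is a projection with $\tr_N(p_{s,k})=2^{-k}$.

\begin{proposition}\label{prop:peaks}
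Let $1\le K\le s$ and $c=(\log2)^2/(4\pi^2)$. There is a projection $f\in\calD_s$ with $\tr_N(1-f)\le4\cdot2^{-K/2}$ such that, for all $a_K,\ldots,a_s\ge0$,
\[
\max_{1\le j\le N}Q_sE_{s,j}\Bigl(\sum_{k=K}^sa_kp_{s,k}\Bigr)\ge c\Bigl(\sum_{k=K}^sa_kk^22^{-k}\Bigr)f.
\]
The maximum is taken in $\calD_s$.
\end{proposition}

\begin{proof}
Fix $j$ and $k$. Let $I$ be the interval of length $2^k$ that contains $j$. Put $I'=I\cap[1,j]$ and $\rho=\rho_k(j)=|I'|$. Then
\[
E_{s,j}(p_{s,k})\ge2^{-k}E_{s,j}(\one_I\one_I^*)\ge2^{-k}\one_{I'}\one_{I'}^*.
\]
Since $0<\sin t\le t$ on $(0,\pi)$,
\[
\langle\one_{I'},v_j\rangle=\sum_{m=0}^{\rho-1}\frac1{N\sin(\pi(m+\frac12)/N)}
\ge\frac1\pi\sum_{m=0}^{\rho-1}\frac1{m+\frac12}\ge\frac{\log(2\rho+1)}\pi.
\]
Therefore
\begin{equation}\label{eq:peak}
\langle E_{s,j}(p_{s,k})v_j,v_j\rangle\ge c\,k^22^{-k}\qquad\text{whenever }\rho_k(j)>2^{k/2}.
\end{equation}
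Let $J$ be the set of $j$ with $\rho_k(j)>2^{k/2}$ for all $K\le k\le s$, and put $f=\sum_{j\in J}v_jv_j^*$. Each $\rho_k$ is uniformly distributed on $\{1,\ldots,2^k\}$, so
\[
\tr_N(1-f)\le\sum_{k\ge K}2^{-k/2}\le4\cdot2^{-K/2}.
\]
For $j\in J$, multiply \eqref{eq:peak} by $a_k$ and sum over $k$. This bounds from below the coefficient of $v_jv_j^*$ in the $j$-th term of the maximum.
\end{proof}

\section{One Markov map lifting all the martingales}\label{sec:shift}

Let $\calR_0$ be a copy of the hyperfinite $\mathrm{II}_1$ factor. It will hold the negative part of $x$. Put
\[
\calN_1=\overline{\bigotimes_{s\ge1}}M_{2^s},\qquad
\calG=\overline{\bigotimes_{s\ge1}}\calD_s,\qquad
\calN=\calR_0\,\overline\otimes\,\calN_1.
\]
We regard each tensor factor as a subalgebra of $\calN$. Let $Q=\id_{\calR_0}\otimes\bigotimes_sQ_s$. For $s\ge1$ and $1\le j\le2^s$, consider the conditional expectation
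\[
\id_{\calR_0}\otimes E_{1,1}\otimes\cdots\otimes E_{s-1,1}\otimes E_{s,j}\otimes\id\otimes\id\otimes\cdots
\]
on $\calN$. List these maps as $F_1,F_2,\ldots$, in order of increasing $s$ and, for fixed $s$, of decreasing $j$. Their ranges decrease, so $F_mF_n=F_{\max(m,n)}$. If $F_n$ corresponds to $(s,j)$, then
\begin{equation}\label{eq:local}
QF_nz=Q_sE_{s,j}z\qquad(z\in M_{2^s}).
\end{equation}

\begin{proposition}\label{prop:map}
Every $\mathrm{II}_1$ factor $\calM$ contains a copy of $\calN$ and carries a factorizable Markov map $T$ such that
\[
T^{n+1}(T^*)^{n+1}(z-y)\ge\tfrac14QF_nz-y
\]
for all $n\ge1$, $z\in L_1(\calN)_+$ and $y=y^*\in L_1(\calR_0)$.
\end{proposition}

\begin{proof}
The algebra $\calR=\overline\bigotimes_{i\in\Z}\calN$ is the hyperfinite $\mathrm{II}_1$ factor, so we may assume $\calR\subseteq\calM$. Write $w^{(i)}$ for the copy of $w\in\calN$ in position $i$, and identify $w$ with $w^{(0)}$. Let $\sigma$ be the automorphism of $\calR$ with $\sigma(w^{(i)})=w^{(i+1)}$. Define
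\[
\phi_0=\tfrac12(\id+Q),\qquad\phi_i=F_i\quad(i\ge1),\qquad\phi_i=\id\quad(i<0),
\]
and put
\[
\Psi=\bigotimes_{i\in\Z}\phi_i,\qquad T=\Psi\sigma^{-1}E_\calR.
\]
The map $\Psi$ is the average of two conditional expectations on $\calR$, obtained by replacing $\phi_0$ with $\id$ and with $Q$. If $\calB$ is the range of either one, then $E_\calB\sigma^{-1}E_\calR=\alpha\beta^*$, where $\alpha:\calB\to\calM$ is the inclusion and $\beta=\sigma|_\calB$. By Proposition~\ref{prop:fact}, $T$ is factorizable.

Since $T^*=\sigma\Psi E_\calR$, we have
\[
T^*(w^{(i)})=(\phi_iw)^{(i+1)},\qquad T(w^{(i+1)})=(\phi_iw)^{(i)}.
\]
It follows that, for $w\in\calN$ and then by continuity for $w\in L_1(\calN)$,
\[
T^{n+1}(T^*)^{n+1}w=\phi_0\phi_1\cdots\phi_n\phi_n\cdots\phi_1\phi_0w=\phi_0F_n\phi_0w.
\]
The last map fixes $y$. For $z\ge0$, the operator $\phi_0F_n\phi_0z$ is a sum of four positive terms, one of which is $\frac14QF_nz$.
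\end{proof}

\section{Rearrangement and divergence}\label{sec:gluing}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $T$ be given by Proposition~\ref{prop:map}, and let $x\in L_1(\calM)\setminus L\log^2L(\calM)$. The real or the imaginary part of $x$ lies outside $L\log^2L$, and \eqref{eq:div} for either part implies \eqref{eq:div} for $x$. So we may assume $x=x^*$. After a change of sign, we may also assume $x_+\notin L\log^2L$.

Since $\calM$ is diffuse, there are an embedding $\pi:L_\infty(0,1)\to\calM$ and a nonincreasing function $\lambda\in L_1(0,1)$ with $x=\pi(\lambda)$. Adding a scalar to $x$ affects neither the hypothesis nor the conclusion, so we assume $\lambda(\frac12)=0$.

\textbf{Step 1: a divergent series.} Put
\[
b_k=\lambda(2^{1-k})\quad(k\ge2),\qquad a_k=b_k-b_{k-1}\ge0\quad(k\ge3).
\]
As $b_2=0$, we have $b_k=a_3+\cdots+a_k$. For $k\ge2$, on $(2^{-k},2^{1-k}]$ we have $\lambda\le b_{k+1}\le2^k\norm\lambda_1$. Hence, with constants depending on $\norm\lambda_1$,
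\[
\infty=\int_0^1\Phi_2(\lambda_+)\le C\sum_{k\ge2}k^22^{-k}b_{k+1}
=C\sum_{l\ge3}a_l\sum_{k\ge l-1}k^22^{-k}\le C'\sum_{l\ge3}a_ll^22^{-l}.
\]
Choose integers $3=K_1<K_2<\cdots$ such that, with $s_i=K_{i+1}-1$,
\begin{equation}\label{eq:blocks}
\sum_{k=K_i}^{s_i}a_kk^22^{-k}\ge i\qquad(i\ge1).
\end{equation}
For $K_i\le k\le s_i$, let $p_k=p_{s_i,k}\in M_{2^{s_i}}\subseteq\calN_1$. Put $z=\sum_{k\ge3}a_kp_k$.

\textbf{Step 2: the unitary.} We show that $z\in L_1(\calN_1)_+$ and that
\begin{equation}\label{eq:dominate}
uxu^*\ge z-y
\end{equation}
for some unitary $u\in\calM$ and some $y\in L_1(\calR_0)_+$.

For $k\ge3$, let $h_k=\bigvee_{l\ge k}p_l\in\calN_1$ and $t_k=\tau(h_k)$, so that $t_k\le2^{1-k}$. Put $\theta=1-t_3\ge\frac34$. Choose orthogonal projections $d_m\in\calR_0$, $m\ge0$, with $\tau(d_m)=2^{-m-1}$. The projections
\[
h_k-h_{k+1}\quad(k\ge3),\qquad(1-h_3)d_m\quad(m\ge0)
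\]
form a partition of unity. Their traces are the lengths of the intervals
\[
I_k=(t_{k+1},t_k],\qquad I'_m=(1-\theta2^{-m},1-\theta2^{-m-1}],
\]
which partition $(0,1)$. Since $\calM$ is a finite factor, there is a unitary $u$ with
\[
u\pi(\one_{I_k})u^*=h_k-h_{k+1},\qquad u\pi(\one_{I'_m})u^*=(1-h_3)d_m
\]
for all $k$ and $m$.

On $I_k$ we have $\lambda\ge b_k\ge0$. On $I'_m$ we have $\lambda\ge-\beta_m$, where $\beta_m=\lambda_-(1-\theta2^{-m-1})$. The negative part $\lambda_-$ is nondecreasing, so $\theta2^{-m-2}\beta_m\le\int_{I'_{m+1}}\lambda_-$. Thus $y=\sum_m\beta_md_m$ is integrable. Moreover,
\[
z\le\sum_{k\ge3}a_kh_k=\sum_{k\ge3}b_k(h_k-h_{k+1})\le ux_+u^*,
\]
so $z$ is integrable. Finally,
\[
uxu^*\ge\sum_{k\ge3}b_k(h_k-h_{k+1})-(1-h_3)y\ge z-y,
\]
which is \eqref{eq:dominate}.

\textbf{Step 3: divergence.} The operators $QF_nz$ belong to $L_1(\calG)_+$. For each $i$ we have $z\ge\sum_{k=K_i}^{s_i}a_kp_{s_i,k}$. By \eqref{eq:local}, \eqref{eq:blocks} and Proposition~\ref{prop:peaks}, there are projections $f_i\in\calG$ with $\tau(1-f_i)\le4\cdot2^{-K_i/2}$ and
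\[
\max_nQF_nz\ge c\,i\,f_i.
\]
Here $n$ runs over the indices that correspond to the pairs $(s_i,j)$, and these indices tend to infinity with $i$. Since $\sum_i\tau(1-f_i)<\infty$, almost every point lies in all but finitely many $f_i$. Hence $\limsup_nQF_nz=\infty$ almost everywhere. By \eqref{eq:dominate} and Proposition~\ref{prop:map},
\[
T^{n+1}(T^*)^{n+1}(uxu^*)\ge\tfrac14QF_nz-y.
\]
Lemma~\ref{lem:obstruction} completes the proof.
\end{proof}

\section{Majorants without a dilation}\label{sec:majorants}

From now on, $\calM$ is any finite von Neumann algebra and $T_1,T_2,\ldots$ are positive Markov maps. Put $S_0=\id$, $S_n=T_1\cdots T_n$ and $A_n=S_nS_n^*$. For $x\in\calM$ write $x_n=S_n^*x$, so that
\[
x_0=x,\qquad x_{n+1}=T_{n+1}^*x_n,\qquad A_nx=S_nx_n.
\]
Both constructions below use the following consequence of positivity:
\begin{equation}\label{eq:super}
a_n\ge T_{n+1}a_{n+1}\ \ (N\le n<L)\quad\Longrightarrow\quad S_na_n\le S_Na_N\ \ (N\le n\le L).
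\end{equation}

\subsection{An oscillation estimate in $L_2$}
This estimate takes the place of the reverse martingale convergence theorem.

\begin{lemma}\label{lem:L2}
Let $x=x^*\in\calM$ and $N\ge0$. There is $b\in L_2(\calM)_+$ such that
\[
A_nx-A_Nx\le b\quad(n\ge N),\qquad\norm b_2^2\le\norm{x_N}_2^2-\lim_{n\to\infty}\norm{x_n}_2^2.
\]
\end{lemma}

\begin{proof}
The limit exists because $\norm{x_n}_2$ is nonincreasing. Fix $L>N$ and put $a_L=x_L$. For $n=L-1,\ldots,N$, define
\[
w_n=T_{n+1}a_{n+1},\qquad a_n=w_n+(x_n-w_n)_+.
\]
Then $a_n\ge w_n$ and $a_n-x_n=(w_n-x_n)_+\ge0$. Since $\tau(w_nx_n)=\tau(a_{n+1}x_{n+1})$ and $\norm{w_n}_2\le\norm{a_{n+1}}_2$,
\[
\norm{a_n-x_n}_2^2\le\norm{w_n-x_n}_2^2\le\norm{a_{n+1}-x_{n+1}}_2^2+\norm{x_n}_2^2-\norm{x_{n+1}}_2^2.
\]
Summing gives $\norm{a_N-x_N}_2^2\le\norm{x_N}_2^2-\norm{x_L}_2^2$. By \eqref{eq:super}, for $N\le n\le L$,
\[
A_nx\le S_na_n\le S_Na_N=A_Nx+S_N(a_N-x_N).
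\]
Let $b$ be a weak cluster point of $S_N(a_N-x_N)$ as $L\to\infty$.
\end{proof}

\subsection{A substitute for the maximum}
Fix $0<\delta\le\frac12$. For $x,a\in\calM_+$, put
\[
B(x,a)=\frac\delta{1+\delta}\,\tau(a^{1+\delta})-\tau(xa^\delta).
\]
By \eqref{eq:jensen}, every positive Markov map $T$ satisfies
\begin{equation}\label{eq:monotone}
B(x,Ta)\le B(T^*x,a).
\end{equation}
For commuting $x$ and $w$, the minimum of $B(x,\cdot)$ over $a\ge w$ is attained at $\max(x,w)$. In general a minimizer need not dominate $x$, but the following weaker statement holds.

\begin{lemma}\label{lem:step}
Let $0\le x\le1$ and $\varepsilon\le w\le1$, where $\varepsilon>0$. There is $a\in\calM$ such that
\[
w\le a\le1,\qquad B(x,a)\le B(x,w),\qquad x\le\frac{15}\delta\,a^{1-\delta}.
\]
\end{lemma}

\begin{proof}
The set $\{a:w\le a\le1\}$ is convex, closed and bounded in $L_2(\calM)$. On it, $B(x,\cdot)$ is convex. It is also $\norm\cdot_2$-continuous, as one sees by approximating the powers uniformly by polynomials. It is therefore weakly lower semicontinuous and attains its minimum at some $a$. Only the last inequality remains to be proved.

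\textbf{The first-order condition.} Let $q=\one_{[0,1/2]}(a)$ and $h\in(q\calM q)_+$. Then $w\le a+sh\le1$ for small $s\ge0$. The operator $a$ is invertible, and
\[
a^\delta=\frac{\sin\pi\delta}\pi\int_0^\infty\bigl(1-t(t+a)^{-1}\bigr)t^{\delta-1}\,dt.
\]
Hence the derivative of $B(x,a+sh)$ at $s=0$ equals
\[
\tau\Bigl(h\Bigl[\delta a^\delta-\frac{\sin\pi\delta}\pi\int_0^\infty t^\delta(t+a)^{-1}x(t+a)^{-1}\,dt\Bigr]\Bigr).
\]
This is nonnegative for all such $h$, so the compression of the bracket by $q$ is positive. Put $y=qxq$. Since $q$ commutes with $a$ and $\sin\pi\delta\ge2\delta$, we obtain
\begin{equation}\label{eq:euler}
\int_0^\infty t^\delta(t+a)^{-1}y(t+a)^{-1}\,dt\le\frac\pi2\,a^\delta.
\end{equation}

\textbf{Removing the integral.} Define
\[
G(s)=\int_0^1\frac{t^{\delta-1/2}}{t+s}\,dt\qquad(s>0).
\]
Let $\xi$ be a vector in a Hilbert space on which $\calM$ acts. The Cauchy--Schwarz inequality and \eqref{eq:euler} give
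\[
\norm{y^{1/2}G(a)\xi}^2\le\int_0^1t^{\delta-1}\,dt\int_0^1t^\delta\norm{y^{1/2}(t+a)^{-1}\xi}^2\,dt
\le\frac\pi{2\delta}\langle a^\delta\xi,\xi\rangle.
\]
Thus $G(a)yG(a)\le\frac\pi{2\delta}a^\delta$. For $0<s\le1$,
\[
G(s)\ge\frac1{2s}\int_0^st^{\delta-1/2}\,dt=\frac{s^{\delta-1/2}}{1+2\delta}\ge\frac12s^{\delta-1/2}.
\]
Consequently
\[
y\le\frac\pi{2\delta}\,a^\delta G(a)^{-2}\le\frac{2\pi}\delta\,a^{1-\delta}.
\]
Finally, $x\le1$ and $1-q\le2a\le2a^{1-\delta}$, so
\[
x\le2qxq+2(1-q)x(1-q)\le\Bigl(\frac{4\pi}\delta+4\Bigr)a^{1-\delta}\le\frac{15}\delta\,a^{1-\delta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:restricted}
Let $1<r\le2$ and $0\le x\le1$. There is $b\in\calM$ with $0\le b\le1$ such that
\[
A_nx\le\frac{45}{r-1}\,b\quad(n\ge0),\qquad\tau(b^r)\le\frac4{r-1}\,\tau(x).
\]
\end{proposition}

\begin{proof}
Take $\delta=(r-1)/(r+1)$. Then
\[
(1-\delta)r=1+\delta,\qquad\frac{15}\delta\le\frac{45}{r-1},\qquad\frac{1+\delta}\delta\le\frac4{r-1}.
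\]
Fix $L\ge1$, and put $\varepsilon=1/L$ and $a_{L+1}=\varepsilon1$. For $n=L,\ldots,0$, let $a_n$ be given by Lemma~\ref{lem:step} applied to $x_n$ and $w=T_{n+1}a_{n+1}$. Unitality ensures $\varepsilon\le w\le1$ at every step. By \eqref{eq:monotone},
\[
B(x_n,a_n)\le B(x_n,T_{n+1}a_{n+1})\le B(x_{n+1},a_{n+1}).
\]
Hence $B(x,a_0)\le B(x_{L+1},\varepsilon1)\le\frac\delta{1+\delta}\varepsilon$. As $a_0\le1$, this gives
\[
\tau(a_0^{1+\delta})\le\frac{1+\delta}\delta\,\tau(x)+\frac1L.
\]
For $0\le n\le L$, we use \eqref{eq:jensen}, then \eqref{eq:super} and operator monotonicity:
\[
A_nx=S_nx_n\le\frac{15}\delta S_n(a_n^{1-\delta})\le\frac{15}\delta(S_na_n)^{1-\delta}\le\frac{15}\delta\,a_0^{1-\delta}.
\]
Let $b$ be a weak cluster point of $a_0^{1-\delta}$ in $L_r(\calM)$ as $L\to\infty$.
\end{proof}

\section{Maximal inequalities and convergence}\label{sec:convergence}

We now sum Proposition~\ref{prop:restricted} over the spectral levels of $x$. Part (i) below is a real interpolation argument in the spirit of \cite{JX07}. Part (ii) is Yano's extrapolation \cite{Yano}, which Hu \cite{Hu} used in the factorizable case.

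\begin{proof}[Proof of Theorem~\ref{thm:conv}]
For $x\ge0$ and $j\in\Z$, put $e_j=\one_{(2^{j-1},2^j]}(x)$, so that $x\le\sum_j2^je_j$.

\textbf{Part (i) for $p\ge2$.} Let $x\ge0$ be bounded. Lemma~\ref{lem:L2}, applied to $x^{p/2}$ with $N=0$, gives $a'\ge0$ with $A_n(x^{p/2})\le a'$ for all $n$ and $\norm{a'}_2\le2\norm{x^{p/2}}_2$. By \eqref{eq:jensen},
\[
A_nx\le\bigl(A_n(x^{p/2})\bigr)^{2/p}\le(a')^{2/p},\qquad\norm{(a')^{2/p}}_p\le2\norm x_p.
\]
For unbounded $x$, apply this to $\min(x,k)$ and take a weak cluster point of the majorants.

\textbf{Part (i) for $1<p<2$.} Assume $\norm x_p=1$ and put $r=(p+1)/2$. Primes denote conjugate exponents, so
\[
r'=2p'-1,\qquad(1-p/r)r'=-1.
\]
Let $b_j$ be given by Proposition~\ref{prop:restricted} for $e_j$. Then
\[
A_nx\le\frac{90}{p-1}\sum_j2^jb_j,\qquad
\sum_j2^{jp}\tau(b_j^r)\le\frac8{p-1}\sum_j2^{jp}\tau(e_j)\le\frac{32}{p-1}.
\]
We estimate $\sum_j2^jb_j$ by duality. Let $h\in\calM_+$ with $\norm h_{p'}\le1$, and put $g_j=\one_{(2^j,\infty)}(h^{p'-1})$. We use $b_j\le1$ on the part $hg_j$ of $h$. On the other part we apply Young's inequality to $2^{j(1-p/r)}h(1-g_j)$ and $2^{jp/r}b_j$. This gives
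\[
2^j\tau(hb_j)\le2^j\tau(hg_j)+2^{-j}\tau\bigl(h^{r'}(1-g_j)\bigr)+2^{jp}\tau(b_j^r).
\]
Summing geometric series in the functional calculus of $h$, we find
\[
\sum_j2^jhg_j\le2h^{p'},\qquad\sum_j2^{-j}h^{r'}(1-g_j)\le2h^{r'-p'+1}=2h^{p'}.
\]
So $\sum_j2^jb_j$ converges in $L_p$, with norm at most $4+32/(p-1)\le36/(p-1)$. This proves (i).

\textbf{Part (ii).} For $j\ge1$, apply Proposition~\ref{prop:restricted} to $e_j$ with $r=1+1/j$. We obtain $b_j\ge0$ with $A_ne_j\le45jb_j$ for all $n$ and $\tau(b_j^{1+1/j})\le4j\tau(e_j)$. The scalar inequality $t\le4t^{1+1/j}+4^{-j}$, valid for $t\ge0$, gives
\[
\tau(b_j)\le16j\tau(e_j)+4^{-j}.
\]
For $J\ge0$, put $a^{(J)}=45\sum_{j>J}j2^jb_j$. Then, for all $n$,
\begin{equation}\label{eq:tail}
\begin{gathered}
0\le A_n\bigl(x\one_{(2^J,\infty)}(x)\bigr)\le a^{(J)},\\
\tau(a^{(J)})\le45\sum_{j>J}\bigl(16j^22^j\tau(e_j)+j2^{-j}\bigr).
\end{gathered}
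\end{equation}
Since $\sum_{j\ge1}j^22^j\tau(e_j)\le C\tau(\Phi_2(x))$, the operator $a=1+a^{(0)}$ proves (ii). We also see that $\tau(a^{(J)})\to0$ as $J\to\infty$.

\textbf{Part (iii).} By linearity we may assume $x\ge0$. We claim that for every $k\ge1$ there are $N_k$ and $c_k\in L_1(\calM)_+$ with
\begin{equation}\label{eq:cauchy}
\tau(c_k)\le4^{-k},\qquad-c_k\le A_nx-A_mx\le c_k\quad(m,n\ge N_k).
\end{equation}
Choose $J$ with $\tau(a^{(J)})\le4^{-k}/3$, and put $x'=x\one_{[0,2^J]}(x)$. Apply Lemma~\ref{lem:L2} to $x'$ and to $-x'$. For $N_k$ large enough, it gives $b^\pm\ge0$ with $\tau(b^\pm)\le\norm{b^\pm}_2\le4^{-k}/3$ and
\[
-b^-\le A_nx'-A_{N_k}x'\le b^+\qquad(n\ge N_k).
\]
By \eqref{eq:tail}, $c_k=a^{(J)}+b^++b^-$ satisfies \eqref{eq:cauchy}.

If $-c\le v\le c$, then $\norm v_1\le\tau(c)$. So \eqref{eq:cauchy} shows that $A_nx$ converges in $L_1$ to some $y$, and that $-c_k\le A_nx-y\le c_k$ for $n\ge N_k$. Put $c=\sum_k2^kc_k$, so that $\tau(c)\le1$. For $\lambda>0$, the projection $e=\one_{[0,\lambda]}(c)$ satisfies $\tau(1-e)\le1/\lambda$ and
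\[
\norm{e(A_nx-y)e}_\infty\le\norm{ec_ke}_\infty\le2^{-k}\lambda\qquad(n\ge N_k).
\]
Thus $A_nx\to y$ b.a.u.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorems~\ref{thm:div} and~\ref{thm:conv}, because $L\log^2L$ is invariant under unitary conjugation.

For (ii), choose $t_k\ge2^k$ with $\Phi(t_k)\le4^{-k}\Phi_2(t_k)$ for $k\ge1$. Choose orthogonal projections $e_k$ with $\tau(e_k)=1/\Phi_2(t_k)\le2^{-k}$, and put $x'=\sum_kt_ke_k$. Then
\[
\tau(x')=\sum_k[\log(\ee+t_k)]^{-2}<\infty,\qquad\tau(\Phi(x'))\le\tfrac13,\qquad\tau(\Phi_2(x'))=\infty.
\]
Take $x=ux'u^*$, with $u$ given by Theorem~\ref{thm:div}.
\end{proof}

\section{Comparison with recent work}\label{sec:remarks}

\begin{remark}
Orlicz versions of the noncommutative Rota theorem appear in \cite{Bikram,CDS} under convexity assumptions which, as shown in \cite[Section~7]{GMR}, confine them to subspaces of $L_p$ with $p>1$. Our results decide the question for every Orlicz function $\Phi$. Rota's b.a.u.\ theorem holds on $L_\Phi(\calM)$, for all finite $\calM$ and all Markov maps, if and only if
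\[
\liminf_{t\to\infty}\frac{\Phi(t)}{t\log^2t}>0.
\]
The criterion is the same for factorizable maps and for positive Markov maps.
\end{remark}

\begin{remark}
Two earlier maximal theorems avoid dilations. The noncommutative Stein theorem of Junge and Xu \cite{JX07} gives the $L_p$-maximal inequality for $T^n(T^*)^n=T^{2n}$ when $T=T^*$. Ghorui, Hong and Ray \cite{GHR} recently proved Akcoglu's maximal inequality for Ces\`aro averages of positive contractions on noncommutative $L_p$-spaces. They also use a backward recursion and a telescoping sum, on the dual side. Neither theorem covers the alternating products $A_n$ in general.
\end{remark}

\begin{remark}
The problem in \cite{AD} is also posed for non-tracial states, which we do not treat. Nor do we address one-sided almost uniform convergence. The map in Theorem~\ref{thm:div} is not self-adjoint, so the theorem makes no claim about the endpoint for self-adjoint maps or for spherical averages of free group actions.
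\end{remark}

\end{document}
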